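\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of uniqueness theorems]{A short proof of the Borichev--Chill--Tomilov uniqueness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary uniqueness theorems of Borichev, Chill and Tomilov for subharmonic and harmonic functions. One explicit majorant replaces the harmonic measure estimates of the original argument. The method also reaches the critical growth rates, which answers a question from their paper.
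\end{abstract}

\maketitle

\section{Introduction}

By the maximum principle, zero is the only non-negative subharmonic function on the unit disc $\D$ that tends to $0$ at every boundary point. Radial limits are not enough: the modulus of the angular derivative of the Poisson kernel is a counterexample. For this function
$$
M_r(u):=\sup_{|z|=r}|u(z)|
$$
is of order $(1-r)^{-2}$. Shapiro \cite{Sh} (for harmonic functions) and Dahlberg \cite{Da} (for subharmonic ones) showed that there is no counterexample with $M_r(u)=o((1-r)^{-2})$. Faster growth is admissible if the limits are taken in the angles
$$
\Omega_\theta(t):=\{z\in\D:|\arg(1-e^{-it}z)|\le\tfrac\pi2-\theta\}.
$$
Here and below $\theta\in(0,\frac\pi2)$ is fixed.

\begin{theorem}[Berman--Cohn \cite{BC}, Wolf \cite{Wo}]\label{classical}
Suppose that $u(z)\to0$ as $z\to e^{it}$ in $\Omega_\theta(t)$, for every $t$. Then $u=0$ in each of the following cases:
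\begin{itemize}
\item[(a)] $u\ge0$ is subharmonic on $\D$ and $M_r(u)=o((1-r)^{-\pi/\theta})$;
\item[(b)] $u$ is harmonic on $\D$ and $\log^+M_r(u)=o((1-r)^{-\pi/(2\theta)})$.
\end{itemize}
\end{theorem}

Borichev, Chill and Tomilov discovered that one may allow an additional factor which is controlled only in the mean \cite[Theorems 1.4 and 5.1]{BCT}.

\begin{theorem}[Borichev--Chill--Tomilov]\label{disc}
Suppose that $|u|\le fg$ on $\D$, where $f,g\ge0$, $f(z)\to0$ as $z\to e^{it}$ in $\Omega_\theta(t)$ for every $t$, and $g$ is measurable with
$$
\sup_{0<r<1}\int_0^{2\pi}g(re^{it})\,dt<\infty .
$$
Suppose also that $M_r(u)=O((1-r)^{-m})$. Then $u=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u\ge0$ is subharmonic and $m<\pi/\theta$;
\item[(b)] $u$ is harmonic and $m$ is arbitrary.
\end{itemize}
\end{theorem}

The main results of \cite{BCT} are local versions of this theorem. They yield an edge-of-the-wedge theorem and sharp stability criteria for operator semigroups; see \cite{CNV} for the present state of that subject. Our purpose is to give a short proof of these local versions.

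The original proof is the only one known to us. We keep its plan: a Baire category argument, which in this setting goes back to Wolf, then a bound for integral means, and finally the vanishing of a boundary measure. Most of the work in \cite{BCT} goes into the integral means. There one solves a Dirichlet problem with unbounded data in a rectangle over each gap of the singular set, estimates harmonic measure near the corners, and sums over the gaps. This relies on a lemma of Domar type \cite{Do}, obtained from the mean value inequality for $u^p$ with $p<1$. The harmonic case requires a further Phragm\'en--Lindel\"of theorem, proved by two reflections and a Laurent expansion.

None of these tools is needed below. We write down one function, \eqref{W}, which is superharmonic over all the gaps at once and whose integral means are estimated by Fubini's theorem. A preliminary cut-off moves the problem to the whole half-plane, where the boundary measure is dealt with in a few lines. A single elementary Phragm\'en--Lindel\"of principle serves for both subharmonic and harmonic functions.

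The local theorems and this principle are stated in Section \ref{statements} and proved in Sections \ref{proofs} and \ref{proofpl}. Theorem \ref{disc} is deduced in Section \ref{application}. The Appendix, on which nothing else depends, shows that Theorem \ref{disc} and its local versions hold under the growth conditions of Theorem \ref{classical}. For subharmonic functions this was left open in \cite[Remark 2.2]{BCT}.

\section{Boundary behaviour in a rectangle}\label{statements}

We write $z=x+iy$ and $\zeta=\xi+i\eta$, and denote the upper half-plane by $\C_+$. Let
$$
R:=\{z:|x|<1,\ 0<y<1\},\qquad \Sigma_\theta:=\{z:\theta<\arg z<\pi-\theta\}.
$$
For a function $u$ on $R$ put $M(y):=\sup_{|x|<1}|u(x+iy)|$.

\begin{theorem}\label{sub}
Let $u\ge0$ be subharmonic on $R$. Suppose that
\begin{enumerate}
\item there are $f,g:R\to[0,\infty)$, with $g$ measurable, such that
\begin{itemize}
\item[(i)] $|u|\le fg$ on $R$,
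\item[(ii)] $f(z)\to0$ as $z\to\alpha$ in $\alpha+\Sigma_\theta$, for every $\alpha\in(-1,1)$,
\item[(iii)] $G:=\sup_{0<y<1}\int_{-1}^1g(x+iy)\,dx<\infty$;
\end{itemize}
\item $M(y)=O(y^{-m})$ as $y\to0$, for some $m\in[0,\pi/\theta)$.
\end{enumerate}
Then $u(z)\to0$ as $z\to\alpha$ in $R$, for every $\alpha\in(-1,1)$.
\end{theorem}

\begin{theorem}\label{harm}
The same conclusion holds for a harmonic function $u:R\to\C$ which satisfies condition {\rm(1)} and
$$
\log^+M(y)=O(y^{-m})\quad\text{as }y\to0,\text{ for some }m\in[1,\tfrac{\pi}{2\theta}).
$$
\end{theorem}

\begin{remark}
Theorem \ref{sub} is \cite[Theorem 2.1]{BCT}, except that we assume neither continuity of $u$ nor lower semicontinuity of $f$. Theorem \ref{harm} contains \cite[Theorem 2.3]{BCT}, since any polynomial bound for $M$ gives $\log^+M(y)=O(1/y)$.
\end{remark}

The growth conditions enter through the next proposition. For an interval $I=(p,q)$ and $0<\varphi<\frac\pi2$, consider the rhombus and the triangle
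$$
D(I,\varphi):=\{z:|y|\cot\varphi<\min(x-p,q-x)\},\quad T(I,\varphi):=D(I,\varphi)\cap\C_+ .
$$

\begin{proposition}\label{pl}
Let $\Omega$ be $T(I,\varphi)$ or $D(I,\varphi)$, and let $\gamma$ be its angle at $p$, that is, $\varphi$ or $2\varphi$ respectively. Let $w$ be subharmonic on $\Omega$. Suppose that
\begin{enumerate}
\item $\limsup_{z\to\zeta}w(z)\le0$ for every $\zeta\in\partial\Omega\setminus\{p,q\}$,
\item $w(z)\le C|y|^{-m}$ on $\Omega\setminus\R$, for some $C>0$ and $m\in[0,\pi/\gamma)$.
\end{enumerate}
Then $w\le0$ on $\Omega$.
\end{proposition}

\begin{remark}
This differs from the textbook principle only in that growth is measured by the distance to $\R$ instead of the distance to the vertices. Crossing $\R$ at a small angle in order to absorb such growth is an old idea from the $\log\log$ theorems; see Carleman \cite{Ca} and the account in \cite{Ras}.
\end{remark}

\section{Proof of Theorems \ref{sub} and \ref{harm}}\label{proofs}

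The letter $C$ stands for various positive constants, and $P(z):=y/(\pi|z|^2)$ is the Poisson kernel. For $F\subset\R$, the section of $F+\Sigma_\theta$ at height $y$ is
$$
F_y:=\{x\in\R:\dist(x,F)<y\cot\theta\}.
$$
For $\varepsilon>0$ and $0<h<1$ let
$$
F(\varepsilon,h):=\{\alpha\in(-1,1):f\le\varepsilon\text{ on }(\alpha+\Sigma_\theta)\cap R\cap\{y<h\}\}.
$$
These sets are closed in $(-1,1)$, because $\Sigma_\theta$ is open. By (ii), they increase to $(-1,1)$ as $h\downarrow0$. By (i) and (iii),
\begin{equation}\label{basic}
\int_{F_y\cap(-1,1)}|u(x+iy)|\,dx\le\varepsilon G\qquad\text{if }F\subset F(\varepsilon,h),\ 0<y<h.
\end{equation}

\begin{lemma}\label{mean}
Let $u$ satisfy condition {\rm(1)} of Theorem \ref{sub}, and let $|u|$ be subharmonic. If the disc $B(z,r)$ lies in $(F(1,h)+\Sigma_\theta)\cap R\cap\{y<h\}$, then $|u(z)|\le G/r$. If $u$ is real and harmonic, then also $|\nabla u(z)|\le8G/r^2$.
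\end{lemma}

\begin{proof}
By \eqref{basic}, the integral of $|u|$ over the disc is at most $2rG$, so the mean value inequality gives the first claim. It follows that $|u|\le2G/r$ on $B(z,r/2)$, and the second claim comes from the standard estimate
\begin{equation}\label{grad}
|\nabla u(z)|\le\frac2\rho\,\sup_{B(z,\rho)}|u|
\end{equation}
with $\rho=r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Fix $\varphi\in(\theta,\frac\pi2)$ with $m\varphi<\pi$. Let $S$ be the closure in $(-1,1)$ of the set of points at which the conclusion fails, and suppose that $S\ne\emptyset$.

\medskip
{\bf Step 1: Localisation.} The relatively closed sets $F(1,1/n)$ cover $S$. By Baire's theorem there are $h$ and $[a,b]\subset(-1,1)$, with $b-a<\cot\varphi$, such that $S\cap(a,b)\neq\emptyset$ and $S\cap[a,b]\subset F(1,h)$. After decreasing $h$ we have
$$
E:=(S\cap[a,b])\cup\{a,b\}\subset F(1,h).
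$$
We call the components of $[a,b]\setminus E$ the \emph{gaps}.

Lemma \ref{mean} with $r=y\cos\theta$ shows that $u(a+iy)$ and $u(b+iy)$ are $O(1/y)$. Also, $u$ is bounded on compact subsets of $R$. Hence, for a large constant $A$,
$$
u(z)\le U(z):=A\,\bigl(P(z-a)+P(z-b)\bigr)
$$
on the vertical sides and the top of $Q:=\{z:a<x<b,\ 0<y<h\}$. Therefore the function
$$
v:=(u-U)^+\ \text{ on }Q,\qquad v:=0\ \text{ on }\C_+\setminus Q,
$$
is subharmonic on $\C_+$. Since $v\le u$ on $Q$, it tends to $0$ at every point of every gap, and by \eqref{basic},
\begin{equation}\label{cones}
\int_{E_y}v(x+iy)\,dx\le G,\qquad y>0.
\end{equation}
We shall show that $v=0$. Then $u\le U$ on $Q$, so $u$ tends to $0$ at all points of $(a,b)$, contrary to $S\cap(a,b)\ne\emptyset$.

\medskip
{\bf Step 2: A majorant.} We claim that
\begin{equation}\label{means}
\sup_{y>0}\int_\R v(x+iy)\,dx<\infty .
\end{equation}
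For $\xi\in\R$ let $\xi^*$ be the point of $E$ nearest to $\xi$ (the left one if there are two). For $z,\zeta\in\C_+$ define
\begin{equation}\label{W}
\begin{aligned}
K(z,\zeta)&:=\frac{y\,|x-\xi^*|}{\max(|z-\xi^*|,\eta)^4},\\
W(z)&:=\iint_{E+\Sigma_\theta}K(z,\zeta)\,v(\zeta)\,d\xi\,d\eta .
\end{aligned}
\end{equation}
We check three properties of $W$.

\smallskip
(a) \emph{$W$ has bounded integral means.} The substitution $r=|z-\xi^*|$ gives
$$
\int_\R K(x+iy,\zeta)\,dx=2y\int_y^\infty\frac{r\,dr}{\max(r,\eta)^4}\le\frac{2y}{\max(y,\eta)^2}.
$$
Hence, by \eqref{cones},
$$
\int_\R W(x+iy)\,dx\le G\int_0^\infty\frac{2y\,d\eta}{\max(y,\eta)^2}=4G .
$$

\smallskip
(b) \emph{$W$ is continuous on $\C_+$ and superharmonic where $x\notin E$.} Continuity follows by dominated convergence, since $K\le y^{-2}$ and the integral of $v$ over $E+\Sigma_\theta$ is at most $Gh$. Next,
$$
2K(z,\zeta)=\min\bigl(|\Im\,[(z-\xi^*)^{-2}]|,\ \eta^{-4}|\Im\,[(z-\xi^*)^2]|\bigr).
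$$
Off the line $x=\xi^*$ this is a minimum of two harmonic functions of $z\in\C_+$, and so it is superharmonic. As $\xi^*\in E$, the assertion follows by Fubini's theorem.

\smallskip
(c) \emph{There is $C_0=C_0(\theta,\varphi)$ such that $v\le C_0W$ on $\partial T(I,\varphi)\setminus\R$ for every gap $I$.} Let $z\in\partial T(I,\varphi)\setminus\R$ and put $\delta:=\sin(\varphi-\theta)$. Then $\dist(x,E)=y\cot\varphi$ and
\begin{equation}\label{ball}
B(z,\delta y)\subset E+\Sigma_\theta .
\end{equation}
For $\zeta$ in this disc we have $\eta<2y$ and $|\zeta-\xi^*|<\eta/\sin\theta$, so that $\max(|z-\xi^*|,\eta)\le3y/\sin\theta$. Also $|x-\xi^*|\ge\dist(x,E)=y\cot\varphi$. Thus $K(z,\zeta)\ge c\,y^{-2}$ on the disc, with $c=c(\theta,\varphi)>0$, and
$$
v(z)\le\frac1{\pi\delta^2y^2}\iint_{B(z,\delta y)}v(\zeta)\,d\xi\,d\eta\le\frac{W(z)}{\pi\delta^2c}.
$$

\smallskip
Now apply Proposition \ref{pl} to $v-C_0W$ on $T(I,\varphi)$. This function is subharmonic by (b). It satisfies the boundary condition by (c) and because $v$ tends to $0$ on $I$. Finally, it does not exceed $v$, and
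\begin{equation}\label{growth}
v(z)\le Cy^{-m}\quad\text{on }T(I,\varphi),\qquad\text{where }m\varphi<\pi .
\end{equation}
(This is our only use of condition (2), and $C$ may depend on $I$.) We obtain $v\le C_0W$ on every triangle $T(I,\varphi)$. Since $\varphi>\theta$, these triangles cover $Q\setminus(E+\Sigma_\theta)$. By \eqref{cones} and (a), the integrals in \eqref{means} are therefore at most $G+4C_0G$.

\medskip
{\bf Step 3: The boundary measure.} By \eqref{means} there are $y_j\downarrow0$ such that the measures $v(x+iy_j)\,dx$ converge weak$^*$ on $[a,b]$ to a finite positive measure $\mu$. In particular, their masses tend to $\|\mu\|$. The subharmonic function $v$ is bounded on $\{y\ge y_j\}$, so that
$$
v(z)\le\int_a^bP(z-iy_j-\xi)\,v(\xi+iy_j)\,d\xi,\qquad y>y_j .
$$
For fixed $z$ the kernels converge uniformly in $\xi$, and hence
\begin{equation}\label{poisson}
v(z)\le\int P(z-\xi)\,d\mu(\xi),\qquad z\in\C_+ .
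\end{equation}

Let $\varepsilon>0$, $n\ge2$ and $F:=F(\varepsilon,1/n)$. For $\xi\in F$ the set $F_y$ contains the interval $|x-\xi|<y\cot\theta$, whence
$$
\int_{F_y}P(x+iy-\xi)\,dx\ge\kappa:=1-\frac{2\theta}\pi>0 .
$$
Using \eqref{basic} on $F_y$ and \eqref{poisson} on $\R\setminus F_y$, we get
$$
\int_\R v(x+iy)\,dx\le\varepsilon G+\|\mu\|-\kappa\,\mu(F),\qquad 0<y<1/n .
$$
Along $y=y_j$ the left side tends to $\|\mu\|$. Thus $\kappa\,\mu(F(\varepsilon,1/n))\le\varepsilon G$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\mu=0$. By \eqref{poisson}, $v=0$, as required.
\end{proof}

In the harmonic case we apply Proposition \ref{pl} to the logarithm of the gradient. Passing from $u$ to the logarithm of an analytic function is a device used, for $g=1$, in \cite[Section 2]{BT}.

\begin{proof}[Proof of Theorem \ref{harm}]
We may assume that $u$ is real. Fix $\varphi\in(\theta,\frac\pi2)$ with $2m\varphi<\pi$, and follow the preceding proof for $|u|$. Only \eqref{growth} has to be checked. We shall obtain it with exponent $1$, by showing that $|u|\le C/y$ on $T(I,\varphi)$ for each gap $I=(p,q)$.

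Since $u$ tends to $0$ on $I$, odd reflection extends it harmonically to $\{x\in I,\ |y|<1\}$. This set contains $\overline D\setminus\{p,q\}$, where $D:=D(I,\varphi)$, because $q-p<\cot\varphi$. The function $\Phi:=u_x-iu_y$ is analytic there, and $|\Phi(\bar z)|=|\Phi(z)|$. By \eqref{grad} with $\rho=|y|/2$, for small $|y|$, we have
\begin{equation}\label{loggrowth}
\log^+|\Phi(z)|\le C|y|^{-m}\quad\text{on }D\setminus\R,\qquad\text{where }2m\varphi<\pi .
\end{equation}
On $\partial D\setminus\{p,q\}$, Lemma \ref{mean} and \eqref{ball} give $\Phi(z)=O(y^{-2})$. Therefore
$$
\Psi(z):=(z-p)^2(z-q)^2\,\Phi(z)
$$
satisfies $|\Psi|\le N$ on $\partial D\setminus\{p,q\}$ for some $N>0$. Proposition \ref{pl}, applied to $\log^+|\Psi/N|$, shows that $|\Psi|\le N$ on $D$. For $z\in T(I,\varphi)$ we have $d:=\min(x-p,q-x)>y\cot\varphi$, and so
$$
|u(z)|\le\int_0^y|\Phi(x+it)|\,dt\le\frac{Cy}{d^2}\le\frac{C\tan^2\varphi}{y}.
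$$
This completes the proof.
\end{proof}

\section{Proof of Proposition \ref{pl}}\label{proofpl}

\begin{proof}[Proof of Proposition \ref{pl}]
We may take $I=(-1,1)$. Fix $\lambda\in(m,\pi/\gamma)$. Put $\tau:=\varphi/2$ for the triangle and $\tau:=0$ for the rhombus, and let
$$
H(z):=\Re\bigl[(e^{-i\tau}(1+z))^{-\lambda}+(e^{i\tau}(1-z))^{-\lambda}\bigr].
$$
On $\overline\Omega\setminus\{\pm1\}$ both $e^{-i\tau}(1+z)$ and $e^{i\tau}(1-z)$ have arguments in $[-\gamma/2,\gamma/2]$. Thus $H$ is harmonic near this set, and on it
$$
H(z)\ge\cos(\lambda\gamma/2)\,\bigl(|1+z|^{-\lambda}+|1-z|^{-\lambda}\bigr)>0 .
$$
In particular, $H\ge c|y|^{-\lambda}$ on $\partial\Omega\setminus\R$ for some $c>0$.

Fix $\varepsilon>0$. For $\frac12<t<1$ the function $w_t(z):=w(tz)$ is subharmonic on $t^{-1}\Omega$, which contains $\Omega$ and $\partial\Omega\setminus\R$. We compare it with $\varepsilon H$ on $\partial\Omega$. As $m<\lambda$, there is $y_0>0$, \emph{independent of $t$}, such that
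$$
w_t(z)\le2^mC|y|^{-m}\le\varepsilon H(z),\qquad z\in\partial\Omega,\ 0<|y|<y_0 .
$$
On $\partial\Omega\cap\{|y|\ge y_0\}$, assumption (1) and compactness give $w_t\le\varepsilon H$ for all $t$ close to $1$. There remain the real boundary points. For the triangle, $\limsup w_t\le0$ at every point of $[-1,1]$, by (1). For the rhombus, $w_t$ is bounded above near $\pm1$, where $H\to\infty$.

By the maximum principle, $w_t\le\varepsilon H$ on $\Omega$ for $t$ close to $1$. That is, $w(z)\le\varepsilon H(z/t)$ for $z\in t\Omega$. Let $t\to1$ and then $\varepsilon\to0$.
\end{proof}

\section{Application to the unit disc}\label{application}

\begin{proof}[Proof of Theorem \ref{disc}]
Fix $t\in\R$ and, as in \cite{BCT}, compose $u$, $f$ and $g$ with an exponential map, here $z\mapsto e^{i(z+t)}$, $z\in R$. The segment at height $y$ goes to an arc of radius $e^{-y}$, so (i), (iii) and the growth conditions carry over. For $z\in\Sigma_\theta$,
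$$
\tan|\arg(1-e^{iz})|=\frac{|\sin x|}{e^y-\cos x}\le\frac{|x|}y<\cot\theta .
$$
Hence $\alpha+\Sigma_\theta$ is mapped into $\Omega_\theta(\alpha+t)$, and (ii) holds with the same $\theta$. By Theorem \ref{sub} or \ref{harm}, $u(z)\to0$ as $z\to e^{it}$ in $\D$. Since $t$ is arbitrary, the maximum principle gives $u=0$.
\end{proof}

\section{Appendix: critical growth}

\begin{theorem}\label{critical}
Theorem \ref{sub} remains true under the growth condition $M(y)=o(y^{-\pi/\theta})$, and Theorem \ref{harm} under the growth condition $\log^+M(y)=o(y^{-\pi/(2\theta)})$.
\end{theorem}

The argument of Section \ref{application} transfers this to the disc, where it contains both Theorem \ref{classical} and Theorem \ref{disc}. In neither case can $o$ be replaced by $O$, even for $g=1$; see \cite[pp.~283--286]{BC} and \cite[Example 6.1]{BCT}.

We shall use the classical Phragm\'en--Lindel\"of theorem in the following form (see \cite[Section 2.3]{Ran}). \emph{A non-negative subharmonic function on an infinite sector of opening $\gamma$ vanishes if it tends to $0$ at all finite boundary points and is $o(|s|^{\pi/\gamma})$ as $s\to\infty$.} Inversion followed by a slight enlargement of the sector also appears in \cite[Section 2]{BT}.

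\begin{proof}
Follow Section \ref{proofs} with any $\varphi\in(\theta,\frac\pi2)$, and translate a given gap to $I=(0,\ell)$. We treat the subharmonic and the harmonic case in parallel; in the first, only points with $y>0$ are considered. It suffices to prove that
\begin{equation}\label{goal}
u(z)=O(|z|^{-2}),\quad\text{respectively}\quad\Phi(z)=O(|z|^{-4}),
\end{equation}
as $z\to0$ with $x>0$. Indeed, the other endpoint is symmetric, so we obtain \eqref{growth} with $m=2$, respectively \eqref{loggrowth} with $m=1$.

In the first case put $w:=u$ and $\Lambda:=\{0<\arg z<\theta\}$. In the second put $w:=\log^+|\Phi|$ and $\Lambda:=\{|\arg z|<\theta\}$. Let $\gamma$ be the opening of $\Lambda$ and $\lambda:=\pi/\gamma$. By the hypothesis and \eqref{grad}, $w=o(|y|^{-\lambda})$ as $y\to0$, uniformly for $x\in I$.

\medskip
{\bf Step 1:} We show that $w(z)=o(|z|^{-\lambda})$ as $z\to0$, $x>0$. This is clear for $|\arg z|\ge\theta/2$. Let $\Omega$ be $T((0,\ell/2),\theta/2)$, respectively $D((0,\ell/2),\theta/2)$. Its angle at $0$ is $\gamma/2$. If $\tau$ is the direction of the bisector of this angle, then $H(z):=\Re\,[(e^{-i\tau}z)^{-\lambda}]$ lies between $|z|^{-\lambda}/\sqrt2$ and $|z|^{-\lambda}$ on $\overline\Omega\setminus\{0\}$. So for each $\varepsilon>0$ the upper limits of $w-\varepsilon H$ on $\partial\Omega\setminus\{0\}$ are bounded by a constant $C_\varepsilon>0$. Since $\lambda<2\pi/\gamma$, Proposition \ref{pl} gives $w\le\varepsilon|z|^{-\lambda}+C_\varepsilon$ on $\Omega$, which proves the claim.

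\medskip
{\bf Step 2:} Substitute $z=1/\bar s$, which preserves arguments and subharmonicity. Take $\rho$ large and put $\Lambda':=\{s:s+1\in\Lambda,\ |s|>\rho\}$, a subset of the right half-plane.

Let $s\notin\Lambda'$ lie in the open first quadrant, with $|s|>\rho$. Then $\Im(e^{-i\theta}s)\ge\sin\theta$, that is, $\Im(e^{-i\theta}z)\ge|z|^2\sin\theta$. Hence $B(z,|z|^2\sin\theta)\subset\Sigma_\theta$, and Lemma \ref{mean} gives \eqref{goal} at such points. In the second case the same bound holds at the conjugate points.

It remains to treat $s\in\Lambda'$. Consider there the function
$$
\bigl(u(1/\bar s)-C\Re\,[e^{-i\theta}(s+1)^2]\bigr)^+,\quad\text{respectively}\quad\log^+\frac{|\Phi(1/\bar s)|}{C|s|^4}.
$$
In the first case $\Re\,[e^{-i\theta}(s+1)^2]\ge|s+1|^2\cos\theta$ on $\Lambda'$, and $u$ tends to $0$ on $I$. In both cases $w(1/\bar s)$ is bounded near the circular part of $\partial\Lambda'$. Together with the preceding paragraph, this shows that for large $C$ our function tends to $0$ at all finite points of $\partial\Lambda'$. Extended by zero, it is subharmonic on the sector $\Lambda-1$, and by Step 1 it is $o(|s|^{\pi/\gamma})$. It therefore vanishes, and \eqref{goal} follows.
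\end{proof}

\end{document}
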